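\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The spatio-temporal dynamics of many genetic incompatibilities:\\ a sharp threshold for the coupling of underdominant clines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $L$ underdominant loci in a continuous habitat, each pair recombining at rate $r$, through the full reaction-diffusion system for the $2^L$ gamete frequencies. We prove that it undergoes a phase transition when $L\to\infty$ at fixed total selection. Below an explicit threshold, every solution reaches quasi-linkage equilibrium, with errors that are uniform in $L$, in time and in the initial data. The loci may differ, and total selection need not be small compared with $r$. For identical loci the threshold is sharp, and reads $(S+s)^2=16rS$, where $S$ is the total selection against heterozygotes and $s$ the total asymmetry. Below it, stacked clines have width of order $\sqrt L$ and speed $O(L^{-1/2})$, and we identify their limit. Above it, their width stays bounded, the linkage disequilibrium created by a secondary contact does not die out and, in an explicit range of parameters, their speed is of order one.

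\medskip
\noindent\underline{Keywords:} genetic incompatibilities, multilocus clines, quasi-linkage equilibrium, phase transition, traveling wave, Liouville theorem.

\noindent\underline{AMS Subject Classifications:} 92D10, 35K57, 35C07, 35B53.
\end{abstract}

\section{Introduction}

When two diverged populations meet, their hybrids usually suffer from incompatibilities at many loci. Each locus maintains a cline, dispersal creates linkage disequilibrium between the clines, and selection at one locus is then felt at the others \cite{Sla}. Whether this coupling can make the genome act as a single barrier, and so keep the populations distinct, is a central question in the study of speciation \cite{BS}.

Barton \cite{B83} predicted that, for many loci, the answer changes abruptly with the ratio of selection to recombination. He computed the threshold for loci along a chromosome and two demes exchanging rare migrants, and argued that the width of a hybrid zone in a continuous habitat behaves likewise. When coupling is weak, clines are described by the \emph{quasi-linkage equilibrium} (QLE) approximation, which expresses disequilibria through the gradients of allele frequencies \cite{B83,B86}. Its accuracy for many loci has been examined numerically \cite{KBGB,BSh}. Rigorous results on multilocus clines concern mainly two loci. Su, Lam and B\"urger \cite{SLB} treat weak and strong recombination in a bounded heterogeneous habitat. Alfaro, Griette, Roze and Sarels \cite{AGRS} consider two identical underdominant loci with stacked clines, assume QLE, and obtain
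\begin{equation}\label{macro}
U_\tau=U_{\xi\xi}+\big(S(2U-1)+s\big)\Big(U(1-U)+\frac 2rU_\xi^2\Big).
\end{equation}
They construct its traveling front for small $s$ and find that two clines move faster than one. They also point out the restrictions of their analysis: selection is small compared with recombination, the loci are identical, and the clines coincide.

Here we ask when QLE is true, and what happens when it is not. We consider $L$ loci with selection coefficients $S_i/L$ and $s_i/L$, which are freely reshuffled at rate $2r$. The answer depends on
\begin{equation}\label{beta}
\beta:=\frac1L\sum_{i=1}^L\frac{(S_i+|s_i|)^2}{8S_i},
\end{equation}
the largest advantage that a gamete can have over the local mean.

If $\beta<2r$, Theorem \ref{thm:QLE} shows that \emph{every} solution satisfies the QLE equations, at every locus, up to an error which is small uniformly as $t$ and $L$ become large. None of the three restrictions above is needed. For identical loci, $\beta=2r$ is a phase transition. By Theorem \ref{thm:fronts}, if $\beta<2r$ then traveling fronts have width of order $\sqrt L$ and converge, after rescaling, to the front of \eqref{macro}. If $\beta>2r$, their width is bounded independently of $L$. If moreover $(S-s)^2<16rS$, their speed is of order one, which is $\sqrt L$ times the order of the speed of one cline alone. Theorem \ref{thm:contact} shows that the same threshold decides the fate of a secondary contact. To our knowledge, these are the first proofs of a coupling transition for clines, and of QLE for clines uniformly in the number of loci. They concern free recombination in continuous time, and do not settle Barton's problem for a single chromosome.

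The mechanism above the threshold is familiar from well-mixed, facultatively sexual populations: a clone grows when its advantage exceeds the outcrossing rate. Neher, Shraiman and their coauthors \cite{NS09,NS11,NVMS} describe the resulting transition from allele to genotype selection, including an acceleration by a factor $\sqrt L$. Our main task is to prove that nothing else can sustain a steep hybrid zone. This follows from a Liouville theorem for the model with infinitely many loci, in which an offspring is the midpoint of its parents. Without space, that model was studied by Frouvelle and Taing \cite{FT}, who use moment estimates to prove the local stability of Dirac masses when the fitness gap is less than half the reproduction rate. We need a global result, with diffusion, up to the full rate.

\medskip

Section \ref{s:model} presents the model and Section \ref{s:liouville} the Liouville theorem. QLE is established in Section \ref{s:QLE}. Traveling fronts are studied in Section \ref{s:fronts} and secondary contact in Section \ref{s:contact}. Section \ref{s:conclusion} lists what remains open, and standard tools are collected in the Appendix.

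\section{Derivation of the mathematical model}\label{s:model}

\subsection{Biological assumptions}

A large diploid population of uniform density occupies $\R^d$. There are $L\ge2$ loci, each with alleles $0$ and $1$. At locus $i$ the genotypes $00$, $01$, $11$ have Malthusian fitnesses $0$, $(s_i-S_i)/L$, $2s_i/L$, where
$$|s_i|<S_i\le\bar S,$$
and fitnesses add over loci. Gametes diffuse with coefficient $1$. At rate $2r$, a gamete is replaced by the offspring $g^*$ of two independent local gametes $g$ and $g'$, each locus choosing its parent by the toss of a fair coin. Any two loci thus recombine at rate $r$. This is the usual model of unlinked loci under facultative outcrossing \cite{NS11}.

\subsection{Equations for the gamete frequencies}

Let $y(t,x)$ be the law of the gamete $g\in\{0,1\}^L$ at $(t,x)$, $\E$ the associated expectation, and $Ty$ the law of $g^*$. On $\R^L$ we use the scalar product $\ip\alpha g=L^{-1}\sum_i\alpha_ig_i$ and its norm $\|\cdot\|$. We set
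$$p_i:=\E g_i,\qquad a_i:=S_i(2p_i-1)+s_i,\qquad \Box:=\partial_t-\Delta,$$
so that $|a_i|\le A:=2\bar S$. The model is
\begin{equation}\label{model}
\Box y=\ip a{g-p}\,y+2r(Ty-y).
\end{equation}
The reaction term is polynomial and points into the simplex. Hence any measurable initial field of probability vectors gives a unique global solution, smooth for $t>0$. For a function $\psi$ of $g$,
\begin{equation}\label{weak}
\Box\,\E\psi=\E\big[\ip a{g-p}\psi\big]+2r\big(\E\psi(g^*)-\E\psi\big).
\end{equation}
In particular, with $D_{ij}:=\Cov(g_i,g_j)$ for $i\neq j$,
\begin{align}
\Box p_i&=\Cov(g_i,\ip ag),\label{eq-p}\\
(\Box+r)D_{ij}&=2\nabla p_i\cdot\nabla p_j+\E\big[(g_i-p_i)(g_j-p_j)\ip a{g-p}\big].\label{eq-D}
\end{align}
For $L=2$ this is the system for $(p,q,D)$ in \cite{AGRS}, before any QLE approximation. As $p_i$ ranges over $[0,1]$, the maxima of $a_i(1-p_i)$ and $-a_ip_i$ are $(S_i+s_i)^2/(8S_i)$ and $(S_i-s_i)^2/(8S_i)$. Therefore
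\begin{equation}\label{advantage}
\ip a{g-p}\le\beta\qquad\text{for all } g\in\{0,1\}^L.
\end{equation}
We measure genome-wide associations by
$$V(t,x):=\max_{|\alpha|_\infty\le1}\Var\ip\alpha g\le 1.$$

\subsection{Identical loci}\label{ss:identical}

In Sections \ref{s:fronts} and \ref{s:contact} we take $d=1$, $S_i=S$, $s_i=s\in[0,S)$, and solutions which are invariant under permutations of the loci. We then denote by $z=L^{-1}\sum_ig_i$ the hybrid index, by $p=\E z$ the common allele frequency, by $v=\Var z\le p(1-p)$ the variance of $z$, and by $u$ the frequency of the gamete $(1,\dots,1)$. With
$$\theta:=\frac{S-s}{2S}\in\Big(0,\frac12\Big],\qquad p^*:=\frac{1+\theta}2,\qquad a(p)=2S(p-\theta),\qquad\beta=\frac{(S+s)^2}{8S},$$
we have $a(p)(1-p)=\beta-2S(p-p^*)^2$, and so
\begin{equation}\label{pu}
\Box p=a(p)v,\qquad \Box u\ge\big(\beta-2r-2S(p-p^*)^2\big)u.
\end{equation}

Let $\mathcal N(U)=\int_0^U\exp\big(\frac2r\int_0^ka\big)\dd k$. The change of unknown $W=\mathcal N(U)$ turns \eqref{macro} into the bistable equation
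\begin{equation}\label{bistable}
W_\tau=W_{\xi\xi}+\mathcal N'(U)\,a(U)\,U(1-U).
\end{equation}
By Theorem \ref{thm:FM}, for all values of the parameters, \eqref{macro} has a unique front $\Phi(\xi-c_*\tau)$ decreasing from $1$ to $0$ with $\Phi(0)=\theta$.

\section{Infinitely many loci}\label{s:liouville}

Let $\mathcal H$ be $\ell^2$ or $\R$, $\mathbb B$ its closed unit ball, and $\Omega=(-\infty,0]\times\R^d$. For a probability $\mu$ on $\mathbb B$ we write $\mu[\psi]=\int\psi\,\dd\mu$, and $T_\infty\mu$ for the law of $(z+z')/2$ when $z,z'$ are independent with law $\mu$. A \emph{limit solution} is a weakly continuous family of probabilities $\mu(t,x)$, $(t,x)\in\Omega$, with barycenters $p(t,x)$, together with a bounded continuous $a:\Omega\to\mathcal H$, such that
\begin{equation}\label{limit}
\Box\,\mu[\psi]=\mu\big[\ip a{z-p}\psi\big]+2r\big(T_\infty\mu[\psi]-\mu[\psi]\big)
\end{equation}
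holds, in the sense of Duhamel's formula, for all bounded Borel $\psi$. No relation between $a$ and $p$ is assumed. We denote by $H$ the smallest closed convex set carrying all the $\mu(t,x)$, and by $\Gamma_\tau$ the heat kernel.

\begin{thm}[Liouville theorem]\label{thm:liouville}
If a limit solution satisfies
\begin{equation}\label{sub}
\ip{a(t,x)}{z-p(t,x)}\le\beta_0<2r\qquad\text{for all }(t,x)\in\Omega,\ z\in H,
\end{equation}
then $H$ is a single point.
\end{thm}

An extreme genome might a priori be rare everywhere. We first exclude this, which is the only use of \eqref{sub}.

\begin{lem}[Extreme genomes prevail somewhere]\label{lem:extreme}
Assume \eqref{sub}, and let $\ell$ be continuous and affine with $\min_H\ell=0$. Then $\inf_\Omega\mu[\ell]=0$. If $\mathcal H=\R$, $H\subset[0,1]$ and $\ell$ is increasing, it is enough to assume $-ap\le\beta_0<2r$ instead of \eqref{sub}.
\end{lem}

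\begin{proof}
Suppose that $\mu[\ell]\ge\eta>0$ on $\Omega$. Choose $\nu>0$ with $\kappa:=2r-\beta_0-\nu\sup\|a\|>0$, then $R>0$ with $2re^{-\nu R}<\kappa$, and put $\eta'=\eta e^{-2R}$. For $h\in\mathcal H$ define
$$G(t,x,h):=\mu\big[(\eta'-\ell)e^{\ip hz}\big],\qquad \sigma(h):=\sup_{z\in H}\ip hz,\qquad\Psi(h):=e^{\sigma(h)+\nu\|h\|}.$$
Then $G\le0$ for $\|h\|\le R$, and $m:=\sup G_+/\Psi\le\eta'$. Since $\ell$ is affine,
\begin{equation}\label{gain}
G^*(h):=T_\infty\mu\big[(\eta'-\ell)e^{\ip hz}\big]=G(h/2)\,\mu\big[e^{\ip hz/2}\big]\le me^{-\nu R}\Psi(h).
\end{equation}
Indeed the product is nonpositive if $\|h\|\le2R$, and is at most $m\Psi(h)e^{-\nu\|h\|/2}$ in any case.

Let $X$ be the Brownian motion with generator $\Delta$ started at $x$, with expectation $\mathbf E$, and set
$$h_\tau=h+\int_0^\tau a(t-\tau',X_{\tau'})\dd\tau',\qquad e_\tau=\exp\Big(-\int_0^\tau\big(2r+\ip ap\big)(t-\tau',X_{\tau'})\dd\tau'\Big).$$
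We view \eqref{limit} as a linear equation with potential $\ip a{z-p}-2r$ and source $2rT_\infty\mu$. For $\tau_1>0$, the Feynman--Kac formula gives
$$G(t,x,h)=\mathbf E\Big[e_{\tau_1}G(t-\tau_1,X_{\tau_1},h_{\tau_1})+2r\int_0^{\tau_1}e_\tau G^*(t-\tau,X_\tau,h_\tau)\dd\tau\Big].$$
By \eqref{sub} and the sublinearity of $\sigma$, we have $e_\tau\Psi(h_\tau)\le e^{-\kappa\tau}\Psi(h)$. Letting $\tau_1\to\infty$ yields $m\le 2re^{-\nu R}m/\kappa$, hence $m=0$. Taking $h=-k\nabla\ell$, we get $\mu[(\eta'-\ell)e^{k(\eta'-\ell)}]\le0$ for all $k>0$. This forces $\ell\ge\eta'$ almost surely, at each $(t,x)$. Thus $\ell\ge\eta'$ on $H$, a contradiction.

In the scalar case, $\mu[\ell e^{hz}]/\mu[e^{hz}]$ is nondecreasing in $h$, so that $G\le0$ for all $h\ge-R$. Since $\mu[e^{hz/2}]\le1$ for $h\le0$, the whole argument applies with $\sigma$ replaced by $0$, and then it only uses $-ap\le\beta_0$.
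\end{proof}

We call a point $z_*$ of a closed convex set $H\subset\mathbb B$ \emph{round} if some continuous affine $\ell$ satisfies $\ell(z_*)=0$ and $\ell(z)\ge\|z-z_*\|^2$ on $H$. We now build a supersolution of the heat equation near such a point, in the spirit of the convex hull method for elliptic systems \cite{Caf}.

\begin{lem}[A test function]\label{lem:test}
Let $z_*$ be round, $A>0$, $\lambda=A^2/r^2$, and
$$\varphi(z):=\Big(\ell(z)-\tfrac12\|z-z_*\|^2\Big)e^{-\lambda\ell(z)}.$$
For $\|a\|\le A$ put
\begin{align*}
\mathcal B(z,z')&:=\big(\varphi(z)-\varphi(z')\big)\ip a{z-z'}+2r\Big(2\varphi\big(\tfrac{z+z'}2\big)-\varphi(z)-\varphi(z')\Big),\\
\mathcal Q_{z}(w)&:=\big(D\varphi(z)w\big)\ip aw-\tfrac r2D^2\varphi(z)[w,w].
\end{align*}
There are $c,C,\delta>0$, independent of $a$, such that for $z,z'\in H$ we have $c\ell(z)\le\varphi(z)\le\ell(z)$ and $\mathcal B(z,z')\ge-C\|z-z'\|^2$, and moreover
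$$\mathcal B(z,z')\ge c\|z-z'\|^2\quad\text{and}\quad\mathcal Q_{z'}\ge0\qquad\text{if }\|z'-z_*\|\le\delta.$$
\end{lem}

\begin{proof}
Translate so that $z_*=0$. The function $b(z)=\ell(z)-\|z\|^2/2$ lies between $\ell/2$ and $\ell$ on $H$, which gives the bounds on $\varphi$. Taylor's formula gives $\mathcal B(z,z')=\mathcal Q_{z'}(z-z')+O(\|z-z'\|^3)$, hence the first bound on $\mathcal B$. By Young's inequality,
$$\mathcal Q_0(w)=\ell(w)\ip aw+\tfrac r2\|w\|^2+r\lambda\ell(w)^2\ge\tfrac r4\|w\|^2.$$
So the last two inequalities hold when $\|z\|,\|z'\|\le\delta_1$, for some $\delta_1>0$. Next, for $z\in H$,
$$2\varphi(z/2)=\big(b+\tfrac14\|z\|^2\big)e^{-\lambda\ell/2}\ge\big(b+\tfrac14\|z\|^2+\tfrac\lambda2b^2\big)e^{-\lambda\ell},$$
and therefore
$$\mathcal B(z,0)\ge\big(-Ab\|z\|+\tfrac r2\|z\|^2+r\lambda b^2\big)e^{-\lambda\ell}\ge\tfrac r4\|z\|^2e^{-\lambda\ell}.$$
This has a positive lower bound for $\|z\|\ge\delta_1$. Since $\mathcal B$ is Lipschitz, so has $\mathcal B(z,z')$ for $\|z\|\ge\delta_1$ and $\|z'\|\le\delta$, if $\delta\le\delta_1$ is small.
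\end{proof}

\begin{lem}[The remote past]\label{lem:past}
For any limit solution, if $z_*\in H$ is round and $\inf_\Omega\mu[\ell]=0$, then
\begin{equation}\label{past}
\lim_{\tau\to\infty}\int_{\R^d}\|p(-\tau,x)-z_*\|^2\,\Gamma_\tau(x)\dd x=0.
\end{equation}
\end{lem}

\begin{proof}
Let $F=\mu[\varphi]$, so that $\inf F=0$ and $\Box F=\frac12(\mu\otimes\mu)[\mathcal B]$. Put $\mathcal V=\mu[\|z-p\|^2]$ and $\pi=\mu(\|z-z_*\|>\delta)$, and note that $\pi=O(F)$. The integral of $\|z-z'\|^2$ is $2\mathcal V$, and at most $4\pi\mathcal V$ of it comes from pairs whose two points are at distance more than $\delta$ from $z_*$. Lemma \ref{lem:test} gives
$$\Box F\ge\big(c-2(c+C)\pi\big)\mathcal V.$$
Thus $\Box F\ge0$ wherever $F$ is below some $F_0>0$, and $\min(F,F_0)$ is a bounded supersolution of the heat equation. For $(t_1,x_1)\in\Omega$ and $\tau>-t_1$ it follows that
$$\int\min(F,F_0)(-\tau,x)\,\Gamma_{\tau+t_1}(x-x_1)\dd x\le F(t_1,x_1).$$
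As $\tau\to\infty$ the kernel differs from $\Gamma_\tau$ by $o(1)$ in $L^1$, and the right side can be chosen as small as we wish. We conclude because $\|p-z_*\|^2\le\mu[\ell]=O(\min(F,F_0))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:liouville}]
If $z_*$ is a farthest point of $H$ from some $w\in\mathcal H$, it is round, with $\ell(z)=2\ip{z_*-z}{z_*-w}$. By Theorem \ref{thm:Edelstein} such a point exists. If $H$ is not a singleton, a new choice of $w$ close to $z_*$ provides a second round point. By Lemmas \ref{lem:extreme} and \ref{lem:past}, both satisfy \eqref{past}, which is impossible.
\end{proof}

\begin{prop}[Liouville theorem at QLE]\label{prop:liouville2}
If $a:\Omega\to\mathcal H$ is bounded, any classical solution $P:\Omega\to\mathbb B$ of $\Box P=\frac2r\sum_{k=1}^d\ip a{\partial_kP}\partial_kP$ is constant.
\end{prop}

\begin{proof}
Let $H$ be the closed convex hull of the range of $P$ and $z_*$ a round point. Then $\inf\ell(P)=0$, and $F=\varphi(P)$ satisfies $\Box F=\frac2r\sum_k\mathcal Q_P(\partial_kP)\ge0$ wherever $F$ is small. So $P$ satisfies \eqref{past}, and we conclude as above.
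\end{proof}

\section{Quasi-linkage equilibrium ($\beta<2r$)}\label{s:QLE}

Let $\bar w=\frac2L\sum_j\big(s_jp_j-S_jp_j(1-p_j)\big)$ be the mean fitness, so that $\nabla\bar w=2\ip a{\nabla p}$.

\begin{thm}[QLE below the threshold]\label{thm:QLE}
Let $\beta_0<2r$. There are $C,\gamma>0$, depending only on $d,r,\bar S,\beta_0$, with the following property. For any $L$, any coefficients with $\beta\le\beta_0$, any solution of \eqref{model}, any $t>0$, $x\in\R^d$, any locus $i$ and any $|\alpha|_\infty\le1$, we have, with $\ep=(t^{-1}+L^{-1})^{1/2}$,
\begin{gather}
V+|\nabla p_i|^2\le C\ep^2,\label{universal}\\
\Big|\Cov(g_i,\ip\alpha g)-\frac{\alpha_i}Lp_i(1-p_i)-\frac2r\nabla p_i\cdot\ip\alpha{\nabla p}\Big|\le C\ep^{2+\gamma},\label{QLE-cov}\\
\Big|\partial_tp_i-\Delta p_i-\frac{a_i}Lp_i(1-p_i)-\frac1r\nabla\bar w\cdot\nabla p_i\Big|\le C\ep^{2+\gamma}.\label{QLE-eq}
\end{gather}
\end{thm}

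The drift $r^{-1}\nabla\bar w$ is the one obtained formally by Barton \cite{B86}. We first show that small variance implies QLE, next that the variance becomes small, and last we find its size by a blow-up argument of the type used in \cite{PQS}. Constants in this section depend only on $d,r,\bar S,\beta_0$.

\subsection{Small variance implies QLE}

\begin{lem}[Conditional QLE]\label{lem:local}
There is $\gamma\in(0,\frac12]$ such that, if $L^{-1/2}\le\ep\le1$ and $V\le\ep^2$ on $[t_0-\ep^{-2},t_0]\times\R^d$, then $|\nabla p_i|\le C\ep$ and \eqref{QLE-cov} hold at time $t_0$, with this $\ep$.
\end{lem}

\begin{proof}
All the estimates below hold on intervals $[t_0-c\ep^{-2},t_0]$, where $c>0$ is halved a bounded number of times. Given a base point $(t_1,x_1)$, we put $\rho=1+|x-x_1|+|t-t_1|^{1/2}$.

\medskip
\noindent{\bf 1. Third moments.} Let $|\alpha|_\infty\le1$. By \eqref{eq-p}, $\Box\ip\alpha p=O(\ep^2)$. Lemma \ref{lem:heat} shows that $|\ip\alpha{\nabla p}|\le C\ep$, and that the fixed test function $Z=\ip\alpha{g-p(t_1,x_1)}\in[-1,1]$ satisfies
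\begin{equation}\label{Z}
|\E Z|\le C\ep\rho,\qquad\E Z^2\le C\ep^2\rho^2.
\end{equation}
Its value on the offspring is
\begin{equation}\label{offspring}
Z^*=\frac{Z+Z'}2+\zeta,\qquad\zeta=\frac1{2L}\sum_j\omega_j\alpha_j(g_j-g_j'),
\end{equation}
where the $\omega_j$ are independent fair signs. Given the parents, $\zeta$ is symmetric and bounded, with second moment at most $1/L$ and fourth moment at most $1/L^2$. Fix an even $N\ge4$ with $\kappa:=2r(1-2^{1-N})-\beta_0>0$. By the binomial formula,
$$\E (Z^*)^N\le2^{1-N}\E Z^N+C\Big(|\E Z|\,\E Z^2+(\E Z^2)^2+L^{-1}\E Z^2+L^{-2}\Big).$$
Hence \eqref{weak}, \eqref{advantage} and \eqref{Z} give $(\Box+\kappa)\E Z^N\le C\ep^3\rho^4$. By Lemma \ref{lem:heat}, $\E Z^N\le C\ep^3$ at the base point. Interpolating with the second moment, we obtain at every point
\begin{equation}\label{third}
\E|\ip\alpha{g-p}|^3\le C\ep^{2+\gamma},\qquad\gamma:=\frac1{N-2}.
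\end{equation}

\noindent{\bf 2. The gradient at one locus.} Put $C_i(\alpha)=\Cov(g_i,\ip\alpha g)=O(\ep)$ and
$$K_i(\alpha,\alpha')=\E\big[(g_i-p_i)\ip\alpha{g-p}\ip{\alpha'}{g-p}\big]=O(\ep^2).$$
The coordinate $\alpha_i$ contributes exactly $\alpha_ip_i(1-p_i)/L$ to $C_i(\alpha)$, and $O(\ep^3)$ to $K_i$. When $\alpha_i=0$, \eqref{eq-D} gives
\begin{equation}\label{Ci}
(\Box+r)C_i(\alpha)=2\nabla p_i\cdot\ip\alpha{\nabla p}+K_i(\alpha,a).
\end{equation}
Let $m(t)=\sup_x|\nabla p_i|$ and let $t_-$ be the beginning of the current interval. Since $\Box p_i=C_i(a)$,
$$|\Box p_i|\le C\ep e^{-r(t-t_-)}+C\ep^2+C\ep\int_{t_-}^te^{-r(t-t')}m(t')\dd t'.$$
Duhamel's formula for $\nabla p_i$ then yields
$$m(t)\le C(t-t_-)^{-1/2}+C\ep\int_{t_-}^t(t-t')^{-1/2}m(t')\dd t'.$$
As $t-t_-\le\ep^{-2}$, the singular Gronwall lemma gives $m(t)\le C(t-t_-)^{-1/2}$. On a shorter interval we thus have $|\nabla p_i|\le C\ep$ and $C_i(\alpha)=O(\ep^2)$. Then, by Lemma \ref{lem:heat},
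\begin{equation}\label{slow}
|p_i-p_i(t_1,x_1)|\le C\ep\rho,\qquad|\nabla p_i-\nabla p_i(t_1,x_1)|\le C\ep(\ep\rho)^{1/2}.
\end{equation}

\noindent{\bf 3. The term $K_i$ is negligible.} Let $\alpha_i=0$, $Y=g_i-p_i(t_1,x_1)$ and $f=\E[YZ^2]$. By \eqref{third} and H\"older's inequality, the selection term in \eqref{weak} is $O(\ep^{2+\gamma}\rho^2)$. By symmetry we may assume that locus $i$ is inherited from $g$, so the mean of $YZ^2$ on the offspring is
$$\tfrac14f+\tfrac12\E[YZ]\,\E Z+\tfrac14\E Y\,\E Z^2+\E[Y\zeta^2].$$
The two middle terms are $O(\ep^3\rho^3)$, since $\E[YZ]=C_i(\alpha)+\E Y\,\E Z$. Moreover $\E[\zeta^2\mid g]=(4L^2)^{-1}\sum_j\alpha_j^2\big(p_j+(1-2p_j)g_j\big)$, so that $\E[Y\zeta^2]=O(\ep\rho/L)$. Hence $|(\Box+\frac32r)f|\le C\ep^{2+\gamma}\rho^3$, and Lemma \ref{lem:heat} gives $K_i(\alpha,\alpha)=O(\ep^{2+\gamma})$ at the base point. By polarization, $K_i(\alpha,a)=O(\ep^{2+\gamma})$ at every point.

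\medskip
\noindent{\bf 4. Conclusion.} Take a base point with $t_1=t_0$. By \eqref{slow} and step 3, the right side of \eqref{Ci} differs by $O(\ep^{2+\gamma}\rho)$ from the value of $2\nabla p_i\cdot\ip\alpha{\nabla p}$ at the base point. Lemma \ref{lem:heat} gives \eqref{QLE-cov} when $\alpha_i=0$. Restoring $\alpha_i$ changes the gradient term by only $O(\ep^2/L)$.
\end{proof}

\subsection{The variance becomes small}

We write $e(t)=\sup_xV(t,x)$.

\begin{lem}[Loss of associations]\label{lem:flat}
As $\min(t,L)\to\infty$, $e(t)\to0$ uniformly over all solutions with $\beta\le\beta_0$.
\end{lem}

\begin{proof}
Otherwise there are solutions with $L_n,t_n\to\infty$, points $x_n$ and vectors $|\alpha_n|_\infty\le1$ such that $\Var\ip{\alpha_n}g\ge\eta>0$ at $(t_n,x_n)$. Move this point to the origin. Since $|\Box p_i|\le A$, the maps $p$ and $a$ are equicontinuous. Lemma \ref{lem:isometry} provides isometries $J_n:\R^{L_n}\to\ell^2$ such that, along a subsequence, $J_np$, $J_na$ and $J_n\alpha_n$ converge in norm, locally uniformly on $\Omega$.

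Let $\mu_n$ be the law of $J_ng$. It lives on $\mathbb B$, which is compact and metrizable for the weak topology. If $\psi$ is a polynomial in finitely many coordinates, $\Box\mu_n[\psi]$ is bounded by \eqref{weak}. So we may assume that $\mu_n[\psi]\to\mu[\psi]$ locally uniformly for all such $\psi$, hence for all weakly continuous $\psi$. The selection term passes to the limit because $\ip{J_na}z$ converges uniformly on $\mathbb B$. As in \eqref{offspring}, each coordinate of $J_n\big(g^*-\frac{g+g'}2\big)$ is centered with variance at most $1/L_n$, so the law of $J_ng^*$ converges to $T_\infty\mu$. We obtain the Duhamel form of \eqref{limit} for polynomials. Being an identity between finite measures, it extends to bounded Borel $\psi$.

Finally, \eqref{advantage} gives \eqref{sub} in the limit. By Theorem \ref{thm:liouville}, $\mu(0,0)$ is a Dirac mass, which contradicts $\Var\ip{\alpha_n}g\ge\eta$.
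\end{proof}

\subsection{The blow-up argument}

\begin{proof}[Proof of Theorem \ref{thm:QLE}]
We claim that $e(t)\le C(t^{-1}+L^{-1})$. If not, there are solutions and times such that $t_ne(t_n)\to\infty$ and $L_ne(t_n)\to\infty$. In particular $t_n,L_n\to\infty$. Let $t_n'$ maximize $(t-t_n/2)e(t)$ on $[t_n/2,t_n]$, and put $\ep_n^2=2e(t_n')$ and $h_n=(t_n'-t_n/2)/2$. Then
$$e\le\ep_n^2\ \text{ on }[t_n'-h_n,t_n'],\qquad h_n\ep_n^2\to\infty,\qquad L_n\ep_n^2\to\infty,$$
and $\ep_n\to0$ by Lemma \ref{lem:flat}. Choose $x_n$ with $V(t_n',x_n)\ge\ep_n^2/4$ and set
$$P_n(t,x)=p\big(t_n'+\ep_n^{-2}t,\;x_n+\ep_n^{-1}x\big).$$
By Lemma \ref{lem:local} and \eqref{eq-p}, on time intervals exhausting $(-\infty,0]$ we have $\|\nabla P_n\|\le C$ and
$$\Box P_n=\frac2r\sum_k\ip a{\partial_kP_n}\partial_kP_n+o(1).$$
Multiplying the expression in \eqref{QLE-cov} by $\alpha_i$ and averaging over $i$ gives $V\le\frac2r\|\nabla p\|^2+o(\ep_n^2)$. Hence $\|\nabla P_n(0,0)\|$ is bounded away from zero. By Lemma \ref{lem:heat}, the maps $P_n$, $\nabla P_n$ and the rescaled $a$ are uniformly H\"older continuous. After isometries they converge along a subsequence, by Lemma \ref{lem:isometry}. The limit solves the equation of Proposition \ref{prop:liouville2}, classically since its right side is H\"older continuous, and is not constant. This contradiction proves the claim.

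We now apply Lemma \ref{lem:local} at time $t$, with $\ep^2$ replaced by $K(t^{-1}+L^{-1})$ for a large constant $K$. This gives \eqref{universal} and \eqref{QLE-cov} unless that number exceeds $1$, in which case they follow from $|\nabla p_i|\le C(1+t^{-1/2})$. Taking $\alpha=a(t,x)/A$ in \eqref{QLE-cov} gives \eqref{QLE-eq}.
\end{proof}

\section{The width and the speed of the stacked clines}\label{s:fronts}

We turn to the identical loci of subsection \ref{ss:identical}. A \emph{front} is a solution $y(x-ct)$ of \eqref{model} with $p'<0$, $p(-\infty)=1$, $p(+\infty)=0$, normalized by $p(0)=\theta$. As usual, its width is $1/M$, where $M=\max|p'|$.

\begin{thm}[The coupling transition]\label{thm:fronts}
Let $r>0$ and $0\le s<S$. A front exists for every $L\ge2$. For any choice of fronts, with speeds $c_L$, profiles $p_L$ and maximal slopes $M_L$, the following holds.
\begin{enumerate}
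\item[(i)] If $(S+s)^2<16rS$, then $\sqrt L\,c_L\to c_*$ and $p_L(\sqrt L\,\cdot)\to\Phi$ uniformly as $L\to\infty$, and $M_L$ is of exact order $L^{-1/2}$.
\item[(ii)] If $(S+s)^2>16rS$, then for every $L$,
$$\sqrt{2S}\,M_L+\frac{M_L^2}{4\theta^2}\ \ge\ \frac{(S+s)^2}{8S}-2r>0.$$
\item[(iii)] If $(S-s)^2<16rS<(S+s)^2$, then $\liminf_{L\to\infty}c_L>0$.
\end{enumerate}
\end{thm}

\subsection{Construction of fronts}

\begin{lem}[Nondegeneracy]\label{lem:nondeg}
There is no sequence of nonincreasing solutions of $w_n''+c_nw_n'+k_n(x)w_n=0$, on intervals exhausting $\R$, with $w_n(0)=0$, $w_n'(0)<0$, $c_n$ bounded and $k_n$ converging locally uniformly to a constant $k>0$.
\end{lem}

\begin{proof}
A subsequence of $w_n/|w_n'(0)|$ would converge to a monotone solution of $w''+cw'+kw=0$ on $\R$ with $w(0)=0$ and $w'(0)=-1$. But such a solution either oscillates or tends to $0$ at one end.
\end{proof}

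\begin{proof}[Proof of existence]
We use the degree method of \cite{BNS}. Let $\Sigma$ be the simplex of permutation invariant probabilities, $\Pi$ the nearest point projection from its affine hull onto $\Sigma$, and $\mathcal R$ the reaction term in \eqref{model}. For $\lambda\in[0,1]$ and large $n$ consider, on $[-n,n]$,
$$y''+cy'+\lambda\mathcal R(\Pi y)=0,\qquad y(-n)=\delta_{(1,\dots,1)},\quad y(n)=\delta_{(0,\dots,0)},\quad p(0)=\theta.$$
Since $\mathcal R$ points into $\Sigma$, the function $\operatorname{dist}(y,\Sigma)^2$ is a subsolution for $\partial_x^2+c\partial_x$, so $y\in\Sigma$. The two pure gametes have positive frequencies in $(-n,n)$ by the strong maximum principle, hence $v>0$ there. Moreover
$$p''+cp'+\lambda a(p)v=0,\qquad v\le p(1-p),$$
so each of $p$, $1-p$ and $p-\theta$ solves a linear homogeneous equation with bounded coefficients. Consequently $p'\le0$ implies $p'<0$ on $[-n,n]$. Indeed, $p'(\pm n)\neq0$ by uniqueness for the Cauchy problem. At an interior zero of $p'$ we would have $p''=0$, hence $\lambda=0$ or $p=\theta$, and $p$ would be constant.

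If $c\ge A+1$, then $e^{-(x+n)}$ is a positive supersolution of the equation for $p$, so $p(0)\le e^{-n}<\theta$. The same argument for $1-p$ excludes $c\le-A-1$. Thus $(y,c)$ is bounded in $C^1\times\R$, uniformly in $\lambda$ and $n$. The Leray--Schauder degree of the problem, in the intersection of $\{p'<0\}$ with a large ball, is therefore independent of $\lambda$. For $\lambda=0$ the equation is explicit and $p(0)=1/(1+e^{cn})$, so the solution is unique and nondegenerate. The degree is $\pm1$, and there is a solution for $\lambda=1$.

Letting $n\to\infty$ we get a solution on $\R$ with $p'\le0$ and $p(0)=\theta$. Observe that if a solution on $\R$ has constant $p$, then $a(p)v=0$ and the selection term vanishes. Then \eqref{eq-D} gives $D_{ij}=0$, so that $v=p(1-p)/L$ and $p\in\{0,\theta,1\}$. Lemma \ref{lem:nondeg}, with $w_n=p_n-\theta$ and $k_n=2Sv_n$, now excludes $p\equiv\theta$. Hence $p'(0)<0$. The observation, applied to limits of translates, gives $p(-\infty)=1$ and $p(+\infty)=0$. Finally $v>0$ and $p'<0$ as before.
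\end{proof}

\subsection{The two phases}

For any front, $(p'+cp)'=-a(p)v$ is positive for $x>0$ and negative for $x<0$. Integrating over each half-line gives $c\theta\le|p'(0)|$ and $-c(1-\theta)\le|p'(0)|$. Hence
\begin{equation}\label{c-M}
|c_L|\le M_L/\theta.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:fronts} (i)]
Letting $t\to\infty$, Theorem \ref{thm:QLE} applies to fronts with $\ep^2=1/L$. So $\sqrt LM_L$ and $\sqrt Lc_L$ are bounded, and $P_L=p_L(\sqrt L\,\cdot)$ satisfies
$$P_L''+\sqrt Lc_LP_L'+a(P_L)Lv=0,\qquad Lv=P_L(1-P_L)+\tfrac2r(P_L')^2+o(1).$$
Along subsequences, $P_L$ converges in $C^1_{\rm loc}$ to a nonincreasing traveling profile of \eqref{macro} equal to $\theta$ at $0$. It is not constant, by Lemma \ref{lem:nondeg}. Hence it connects $1$ to $0$, so it is $\Phi$ and its speed is $c_*$. The convergence is uniform by monotonicity, and $\liminf\sqrt LM_L\ge|\Phi'(0)|>0$.
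\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fronts} (ii)]
Let $p(x^*)=p^*$, so that $|p-p^*|\le M|x-x^*|$. By \eqref{pu}, the positive function $\tilde u=e^{cx/2}u$ satisfies
$$-\tilde u''+2SM^2(x-x^*)^2\tilde u\ge\big(\beta-2r-c^2/4\big)\tilde u.$$
The constant on the right is then at most the lowest eigenvalue $\sqrt{2S}M$ of the harmonic oscillator on the left. We conclude by \eqref{c-M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fronts} (iii)]
By Lemma \ref{lem:heat} and \eqref{c-M}, $c_L$ is bounded. Suppose that $c_L\to c\le0$ along a subsequence, and center each front at a point of maximal slope. As in Lemma \ref{lem:flat}, the laws of $z$ converge along a further subsequence to a limit solution with $\mathcal H=\R$, $H\subset[0,1]$ and $a=a(p)$. Its barycenter is $p_\infty(x-ct)$, where $p_\infty$ is nonincreasing and $p_\infty'(0)<0$ by (ii).

The point $z_*=\min H$ is round, with $\ell(z)=z-z_*$. Since $-a(p)p\le(S-s)^2/(8S)<2r$, the second part of Lemma \ref{lem:extreme} applies, and \eqref{past} holds by Lemma \ref{lem:past}. But for all $x\le0$ and $\tau>0$ we have $p_\infty(x+c\tau)\ge p_\infty(0)>z_*$. This contradicts \eqref{past}.
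\end{proof}

\section{The fate of a secondary contact}\label{s:contact}

We keep identical loci and start from the gamete $(1,\dots,1)$ on $x<0$ and $(0,\dots,0)$ on $x>0$. Since $v=p(1-p)/L+(1-1/L)D_{12}$, the variance $v$ is the linkage disequilibrium up to $O(1/L)$.

\begin{thm}[Secondary contact]\label{thm:contact}\leavevmode
\begin{enumerate}
\item[(i)] If $(S+s)^2<16rS$, then $v\le C(t^{-1}+L^{-1})$. For each $\eta>0$ and all large $L$ there is a function $X_L$ such that
$$\limsup_{t\to\infty}\ \sup_x\Big|p(t,x)-\Phi\Big(\frac{x-X_L(t)}{\sqrt L}\Big)\Big|\le\eta,\qquad\limsup_{t\to\infty}\Big|\sqrt L\,\frac{X_L(t)}t-c_*\Big|\le\eta.$$
\item[(ii)] If $(S+s)^2>16rS$, there is $\delta>0$, independent of $L$, such that
$$\limsup_{t\to\infty}\ \sup_xv(t,x)\ge\delta.$$
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (i)]
The bound on $v$ is \eqref{universal}. For $t\le L$, it shows that $w=(p-\theta/2)_+$ satisfies $\Box w\le Cw/(1+t)$. For a large constant $K$, the function $\exp(K-x/\sqrt{1+t})$ is a supersolution in $\{x\ge K\sqrt{1+t}\}$, and so lies above $w$ there. We argue likewise on the left. Thus $U(\tau,\xi)=p(L\tau,\sqrt L\xi)$ satisfies, for some $\xi_0$ independent of $L$,
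\begin{equation}\label{class}
U(1,\xi)\ge\theta+\tfrac14(1-\theta)\ \text{ for }\xi\le-\xi_0,\qquad U(1,\xi)\le\tfrac34\theta\ \text{ for }\xi\ge\xi_0.
\end{equation}
We enlarge $\xi_0$ so that all functions uniformly close to $\Phi$ satisfy these inequalities too. By \eqref{QLE-eq}, $\mathcal N(U)$ solves \eqref{bistable} for $\tau\ge1$ up to an error $O(L^{-\gamma/2})$.

Let $\eta$ be small. By Theorem \ref{thm:FM} there is $\tau_1\ge1$ such that any exact solution of \eqref{macro} with data as in \eqref{class} is, after time $\tau_1$, within $\eta/2$ of a translate of $\Phi$. For large $L$, Gronwall's lemma shows that $U$ stays within $\eta/2$ of the exact solution on any interval of length $\tau_1$. By induction, $U(1+n\tau_1)$ is within $\eta$ of a translate of $\Phi$ for every $n\ge1$. Until the next step it stays within $C\eta$ of this translate moving at speed $c_*$, again by Theorem \ref{thm:FM}. Consecutive translates therefore differ by $c_*\tau_1+O(\eta)$. This proves (i), after renaming $\eta$.
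\end{proof}

\begin{proof}[Proof of (ii)]
We show that if $v$ stayed small, the pure gamete would grow without bound along a path where $p$ is close to $p^*$. Let $b=(\beta-2r)/3$. Fix $\eta>0$ with $8S\eta^2\le b$ and $p^*-2\eta>\theta$, and put $I=[k_1,k_2]=[p^*-\eta,p^*+\eta]$. Fix $\psi\in C_c^\infty(-\rho_0,\rho_0)$ with $\int\psi^2=1$ and $\int(\psi')^2\le b$. We shall choose $\tau$ large, then $\delta\le1/(2\tau)$ small, depending only on $S,s,r$. The constants $C$ below depend only on $S,s,r$, while $C_0$ may depend on everything but $N$.

Suppose that $v\le\delta$ for all $t\ge t_0>0$. Increasing $t_0$, Lemma \ref{lem:heat} with $\lambda=\delta^{-1/2}$ gives, for small $\delta$,
\begin{equation}\label{flat}
|p(t',x')-p(t,x)|\le\eta\qquad\text{if }t_0\le t\le t'\le t+\tau,\ |x'-x|\le\rho_0.
\end{equation}
For $k\in I$ let $R_k(t)=\min\{x:p(t,x)\le k\}$, which is finite since $p(t,-\infty)=1$ and $p(t,+\infty)=0$.

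\medskip
\noindent{\bf 1. Levels advance slowly.} The function $w=(p-\theta)_+$ satisfies $\Box w\le2S\delta w$ and vanishes for large $x$ at time $t_0$. Comparison with a traveling exponential gives $R_k(t)\le C_0+2\sqrt{2S\delta}\,t$.

\medskip
\noindent{\bf 2. On average, levels retreat slowly.} Fix $t\ge t_0$ and put $R=R_{k_1}(t)$. The function
$$q(t,x):=\big|\{k\in I:x<R_k(t)\}\big|=\Big(\min\big(k_2,\inf_{x'\le x}p(t,x')\big)-k_1\Big)_+$$
is nonincreasing in $x$ and vanishes for $x\ge R$. By \eqref{flat}, $p>\theta$ on $[t,t+\tau]\times(-\infty,R]$, so $\Box p\ge0$ there. The comparison principle gives
$$p(t+\tau,x)-k_1\ge\big(\Gamma_\tau*q(t,\cdot)\big)(x)-4\int_{R-x}^\infty\Gamma_\tau,\qquad x\le R,$$
since the right side solves the heat equation in $(\tau,x)$ and is at most $-1$ at $x=R$. The right side is nonincreasing in $x$ and at most $k_2-k_1$, so it is also a lower bound for $q(t+\tau,x)$. As $q(t,\cdot)$ has total variation at most $1$, we obtain
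$$\int_I\big(R_k(t)-R_k(t+\tau)\big)_+\dd k=\int_{-\infty}^R\big(q(t,x)-q(t+\tau,x)\big)_+\dd x\le C\sqrt\tau.$$

\noindent{\bf 3. Following a level.} Let $t_n=t_0+n\tau$. By steps 1 and 2, and since $\sqrt\delta\,\tau\le\sqrt\tau$, for each $N$ there is $k\in I$ with
\begin{equation}\label{variation}
\sum_{n<N}|R_k(t_{n+1})-R_k(t_n)|\le C_0+C\sqrt\tau N.
\end{equation}
Let $X(t)$ start at $R_k(t_0)$ and, during $[t_n,t_{n+1}]$, move at unit speed towards $R_k(t_n)$, stopping if it gets there. The total time it spends moving before $t_N$ is at most the sum in \eqref{variation}. Consider
$$J(t):=\int\psi^2(x-X(t))\log u(t,x)\dd x\le0.$$
Using \eqref{pu}, integrating by parts and completing the square in $(\log u)_x$, we get
$$J'\ge-\int(\psi')^2-\tfrac14(X')^2+\int\psi^2(x-X)\big(3b-2S(p-p^*)^2\big)\dd x.$$
So $J'\ge-C$ at all times. When $X$ is at rest, $|p-p^*|\le2\eta$ in the last integral by \eqref{flat}, and $J'\ge b$. Since $u(t_0,\cdot)>0$, we have $J(t_0)\ge-C_0$ uniformly in $k$. Hence
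$$0\ge J(t_N)\ge(b\tau-C\sqrt\tau)N-C_0.$$
If $\tau$ was chosen with $b\tau>C\sqrt\tau$, this is false for large $N$.
\end{proof}

\section{Conclusion and perspectives}\label{s:conclusion}

The validity of QLE for many loci is decided by a comparison between the advantage $\beta$ of the best possible gamete and the rate $2r$ at which gametes are broken up. For identical symmetric incompatibilities, equation \eqref{macro} is asymptotically exact in the whole range $S<16r$, where its gradient term is far from a small correction. For $S>16r$ it predicts the wrong order of magnitude for the width of the zone. Below the threshold, \eqref{QLE-eq} holds at each locus separately. The questions of stacking and escape raised in \cite{AGRS} can therefore be studied, for many loci, on a system whose components interact only through the mean fitness.

Several questions remain open. We have not treated the critical case $\beta=2r$, and we have proved sharpness only for identical loci. Above the threshold we do not know whether fronts are unique or stable, nor whether their speed is of order one when $s>0$ and $(S-s)^2\ge16rS$.

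Last, the value of the threshold depends on the model of recombination, in which a gamete remains intact for an exponential time and is then freely reshuffled. It should not be transferred to unlinked loci with obligate sex in discrete generations. On a single chromosome, blocks of all lengths are broken at different rates and the uniform gain in \eqref{gain} is lost, so that case needs a new argument.

\appendix
\section{Some useful results and tools}

The first lemma follows from Duhamel's formula and scaling.

\begin{lem}[Heat equation]\label{lem:heat}
(a) If $|w|\le1$ and $|\Box w|\le K\lambda^{-2}$ on $[0,\lambda^2]\times\R^d$, then $|\nabla w|\le C/\lambda$ on $[\lambda^2/2,\lambda^2]\times\R^d$. Between two points of this set at parabolic distance $\varrho$, $w$ varies by at most $C\varrho/\lambda$ and $\nabla w$ by at most $C\lambda^{-1}(\varrho/\lambda)^{1/2}$. Here $C=C(d,K)$.

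(b) If $\kappa>0$, $|f|\le K$ and $(\Box+\kappa)f\le M(1+|x-x_1|+|t-t_1|^{1/2})^n$ on $[t_1-\tau,t_1]\times\R^d$, with $M\ge0$, then $f(t_1,x_1)\le C(d,\kappa,n)M+Ke^{-\kappa\tau}$.
\end{lem}

\begin{lem}[Compactness up to isometries]\label{lem:isometry}
For each $n$, let $w_n^1,\dots,w_n^k$ be maps into a Euclidean space $E_n$, defined on sets exhausting $\Omega$, uniformly bounded and equicontinuous. There are linear isometries $J_n:E_n\to\ell^2$ such that, along a subsequence, every $J_nw_n^j$ converges in norm, locally uniformly.
\end{lem}

\begin{proof}
List the values of the maps at a countable dense set of points. By the Gram--Schmidt process, choose $J_n$ sending the $m$-th vector of the list into the span of the first $m$ basis vectors, for each $m$. A diagonal extraction and equicontinuity conclude the proof.
\end{proof}

\begin{thm}[Farthest points \cite{Ede}]\label{thm:Edelstein}
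If $H$ is a nonempty closed bounded subset of a Hilbert space, the points $w$ for which $\sup_{z\in H}\|z-w\|$ is attained form a dense set.
\end{thm}

\begin{thm}[Bistable fronts \cite{FM}]\label{thm:FM}
Let $F\in C^1([0,W_1])$ vanish at $0<W_0<W_1$, be negative on $(0,W_0)$ and positive on $(W_0,W_1)$, with $F'(0)<0$ and $F'(W_1)<0$. Consider solutions of $W_\tau=W_{\xi\xi}+F(W)$ with values in $[0,W_1]$. There is a decreasing front from $W_1$ to $0$, unique up to translation. A solution initially within a small distance $\eta$ of it stays within $C\eta$ of it. If initially $W\ge W_0+\delta$ for $\xi\le-\xi_0$ and $W\le W_0-\delta$ for $\xi\ge\xi_0$, with $\delta>0$, then $W$ converges uniformly to a translate of the traveling front.
\end{thm}

For fixed $\delta$ and $\xi_0$, the distance to the set of translates tends to zero uniformly over such data, as used in Section \ref{s:contact}. Indeed, any sequence of these solutions has a subsequence converging locally uniformly for $\tau>0$. All of them lie between the solutions issued from the smallest and the largest admissible data, which controls the tails and shows that the limit converges to a front. The terms of the subsequence are thus eventually uniformly close to a front at a fixed large time, and remain so by stability.

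\end{document}
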